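\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\Reg}{\mathcal R}
\newcommand{\W}{\mathcal W}
\newcommand{\Hbar}{\overline H}
\newcommand{\tp}{^{\mathsf T}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title[The Effective Burning Velocity Exists up to Dimension Three]
{The Effective Burning Velocity Exists up to Dimension Three:\\
Almost Everywhere Averaging in the Strain $G$-Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

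\begin{document}

\begin{abstract}
We prove that the physical strain $G$-equation has an effective burning
velocity almost everywhere in every mean zero $C^2$ incompressible
periodic flow in three dimensions, for every Markstein length and every
flow intensity. There is a closed set $K$ of zero volume, independent of
the direction of propagation, outside which planar flames have a single
long run speed, with locally uniform convergence. In particular, the
volume averaged turbulent flame speed exists, and the failure of uniform
homogenization recently found by Caprio is confined to a null set. The
dimension is sharp: for every $n\ge4$ we construct smooth mean zero
incompressible flows in which two sets of positive volume burn at
different long run speeds. The threshold has a topological origin. The
three-torus carries no Anosov flow, whereas a hypersurface of the
four-torus does.
\end{abstract}

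\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

When fuel and oxidizer are mixed before ignition, combustion takes place
in a thin layer, which the $G$-equation treats as a moving hypersurface.
The burned region at time $t$ is $\{G(\cdot,t)<0\}$. Its boundary is
carried by the gas velocity $V$. It also advances into the fresh mixture,
at a speed that depends on how the gas is being deformed. Let
$S=(DV+DV\tp)/2$ be the strain tensor, let $d>0$ be the Markstein length,
and set
\[
 s(x,q)=\frac{q\tp S(x)q}{|q|^2},\qquad
 a(x,q)=\bigl(1+d\,s(x,q)\bigr)_+|q|,\qquad a(x,0)=0.
\]
The physical strain $G$-equation is
\begin{equation}\label{eq:G}
 G_t+H(x,DG)=0,\qquad H(x,q)=V(x)\cdot q+a(x,q).
\end{equation}
Throughout, $V$ is a $C^2$ divergence free field on
$\T^n=\R^n/\mathbb Z^n$. The positive part switches burning off wherever
the front is compressed at a rate above $1/d$. In strong flows, $H$ is
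neither coercive nor convex.

Let $G^p(x,t)=p\cdot x+u^p(x,t)$ be the viscosity solution with planar
initial datum $p\cdot x$, so that $u^p$ is periodic. The basic quantity of
turbulent combustion is the \emph{effective burning velocity}
\begin{equation}\label{eq:limit}
 \Hbar(p)=-\lim_{t\to\infty}\frac{u^p(x,t)}t .
\end{equation}
Xin, Yu, and Ronney asked whether it exists for general incompressible
periodic flows in all dimensions \cite[Question~11]{XYR}. They also recall
\cite[Section~1.2]{XYR} the form of the problem that goes back to
Kerstein, Ashurst, and Williams \cite{KAW}: does the rate of fuel
consumption, averaged over space and time, converge?

Caprio \cite{Caprio} showed that \eqref{eq:limit} need not hold at every
point. In a cellular flow, for a narrow window of parameters, $G^p$ stays
bounded below on a segment and decreases linearly at another point. A
segment holds no fuel, however, and so the example does not decide whether
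the flame has a speed. The existence of the spatially averaged speed was
left open even for that flow \cite[Q4]{Caprio}.

We show that in dimension at most three the speed exists for every mean
zero flow, outside a closed null set. No smallness, symmetry, or
nondegeneracy is assumed, and the streamlines may be chaotic. We also show
that the statement is false in every higher dimension.

\subsection{Organization}
Section~\ref{sec:main} states the two theorems and outlines their proofs,
and Section~\ref{sec:lit} discusses earlier work.
Sections~\ref{sec:setting}--\ref{sec:completion} prove the existence
theorem. Section~\ref{sec:four}, which can be read independently, gives
the counterexample. Sections~\ref{sec:cons} and~\ref{sec:questions}
contain consequences and open questions. Appendix~\ref{app} states the
standard results that we quote.

\section{Main Theorems: Overview}\label{sec:main}

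\begin{definition}[Persistent Set]
A closed set $E\subset\T^n$ is \emph{persistent} if its indicator is a
viscosity subsolution of $H(x,Dw)\le0$. It is \emph{proper} if
$E\ne\T^n$.
\end{definition}

By comparison, a persistent set that is initially unburned never burns.

\begin{theorem}[Existence of the Effective Burning Velocity]\label{thm:main}
Let $d>0$, and let $V\in C^2(\T^3;\R^3)$ be divergence free. Assume either
that $\int_{\T^3}V=0$, or that all zeros of $V$ are hyperbolic.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is a largest proper persistent set $K$, possibly empty, and it
has Lebesgue measure zero.
\item There is a Lipschitz, positively homogeneous function
$\Hbar:\R^3\to\R$ such that, for every $p\in\R^3$,
\[
 -\frac{u^p(x,t)}t\longrightarrow\Hbar(p)\quad\text{as }t\to\infty,
 \qquad\text{locally uniformly in }x\in\T^3\setminus K.
\]
Moreover, $-t^{-1}\min u^p(\cdot,t)\to\Hbar(p)$.
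\end{enumerate}
\end{theorem}

The last assertion says that the bulk of the flame keeps pace with its
leading edge. Mean zero planar flows are included, as flows independent of
$x_3$.

\begin{corollary}[The Turbulent Flame Speed]\label{cor:avg}
Under the hypotheses of Theorem~\ref{thm:main},
\[
 \lim_{T\to\infty}\frac1T\int_0^T\!\!\int_{\T^3}a(x,DG^p)\,dx\,dt
 =\Hbar(p)-p\cdot\int_{\T^3}V .
\]
For every $u_0\in C(\T^3)$, the solution $G$ with datum
$p\cdot x+u_0(x)$ satisfies
$\e G(x/\e,t/\e)\to p\cdot x-t\Hbar(p)$ in
$L^r_{\mathrm{loc}}(\R^3\times[0,\infty))$ as $\e\downarrow0$, for every
$1\le r<\infty$.
\end{corollary}

\begin{theorem}[Phase Separation on Sets of Positive Volume]\label{thm:four}
Let $n\ge4$. There are nonempty open sets
$O_{\mathrm s},O_{\mathrm f}\subset\T^n$ and constants $c,C>0$ with the
following property. For every sufficiently small $d>0$ there is a smooth,
divergence free, mean zero field $V$ on $\T^n$ such that, for $p=e_1$,
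\[
 \limsup_{t\to\infty}-\frac{u^p(x,t)}t\le\frac Cd
 \quad\text{on }O_{\mathrm s},\qquad
 \liminf_{t\to\infty}-\frac{u^p(x,t)}t\ge\frac c{d^2}
 \quad\text{a.e.\ on }O_{\mathrm f}.
\]
\end{theorem}

Both results come from the same picture. A thin burned sheet ignites its
surroundings unless the flow compresses it forever. In $\T^3$, a sheet
that is compressed forever would force the whole flow to be Anosov, which
is impossible. In $\T^4$ there is room for a jet in which this does
happen.

\subsection{The Proof of Theorem~\ref{thm:main} in Four Moves}
\leavevmode

\textit{1. Show that Permanent Compression Is Exceptional.}
The orbits that compress some plane at a definite rate for all time form a
null set (Theorem~\ref{thm:null}). Stagnation points are handled by
counting volume. The orbits that approach them too fast at scale $r$ have
volume $o(r)$, which is too little to cover an interface of thickness $r$.

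\textit{2. Grow Small Flames Along an Orbit.}
An arbitrarily small burned disc grows exponentially, either as an ellipse
or as a thin needle. A needle ignites a disc of comparable diameter as
soon as it stops being compressed (Section~\ref{sec:growth}).

\textit{3. Burn Everything Outside $K$.}
If a proper persistent set had positive volume, a typical point of it
would lie next to a burned needle. By the first move, that needle
eventually ignites. This proves (i), and it implies that any burned ball
burns any compact subset of $\T^3\setminus K$ with bounded delay
(Section~\ref{sec:K}).

\textit{4. Catch the Leading Edge.}
A flame that contains no ball cannot advance relative to the gas. Hence
either the leading edge keeps producing burned balls, or its speed is that
of an invariant measure of the flow. In the second case, we ignite a ball
along a typical orbit of that measure (Section~\ref{sec:completion}).

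\subsection{The Proof of Theorem~\ref{thm:four} in Two Moves}
\leavevmode

\textit{1. Build an Anosov Jet.}
The boundary of a tube around a genus two curve in its Jacobian is a unit
tangent bundle inside $\T^4$. A perturbed geodesic flow on it carries
almost every particle at a positive mean speed.

\textit{2. Insulate the Jet.}
The unstable manifold of a closed orbit with no drift burns slowly and is
dense in the jet. From it we build a subsolution that shields the
exterior.

\section{Related Literature}\label{sec:lit}

\subsection{$G$-equations and Effective Speeds}
For $d=0$, periodic homogenization is due to Xin and Yu \cite{XY10} and to
Cardaliaguet, Nolen, and Souganidis \cite{CNS}. The idea of replacing
coercivity by incompressibility and isoperimetry comes from \cite{CNS},
where the burning speed has a positive lower bound. The strain equation
without cutoff was studied in cellular flows by Xin and Yu \cite{XY14} and
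in random shear flows by Gao \cite{Gao}. With curvature in place of
strain, the effective speed exists in the cellular flow \cite{GLXY} and
can fail to exist in three dimensional shear flows \cite{MMTXY}.

The closest work is \cite{Caprio}. Besides the counterexample, it proves
that no nonempty proper closed set satisfies $H(x,\nu)\le0$ at all of its
proximal outward normals, because such a set would attract its
neighborhood. We also use the incompatibility of attraction with
incompressibility. Persistence, however, is the different condition
$H(x,-\nu)\le0$, and nonempty proper persistent sets do exist.

\subsection{Hyperbolic Sets of Incompressible Flows}
Theorem~\ref{thm:null} belongs to a line of results on the volume of
hyperbolic sets that begins with Bowen and Ruelle \cite{BR}. Its nearest
predecessor is the theorem of Ara\'ujo and Bessa \cite{AB}: for an open
and dense set of $C^2$ incompressible three-flows, an invariant set with a
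dominated splitting is null unless the flow is Anosov. We give a separate
proof, because we allow arbitrary zeros, do not assume domination, and
need the intermediate estimates. We borrow Liao's rescaled cross sections,
as presented in \cite{GY}, the compactification by directions of
\cite{LGW}, and the crossing boxes of Conley and Moser \cite{Moser}.

\section{Setting and the Transversal Equation}\label{sec:setting}

In Sections~\ref{sec:setting}--\ref{sec:completion} we take $n=3$ and
discard the trivial case $V\equiv0$. Write $\Phi_t$ for the flow,
$x_t=\Phi_t(x)$, $v=|V|$, and $\Reg=\{V\ne0\}$. A subscript $t$ on a
function of position denotes its value at $x_t$. Recurrent means recurrent
in both time directions. The rank of a zero of $V$ is the rank of $DV$
there. Constants $c,C$ depend on $V$, $d$, and parameters already fixed,
and they do not depend on the orbit unless we say so.

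\subsection{Coordinates Along an Orbit}
A nonzero covector $q_t$ is \emph{transported} if
$\dot q_t=-DV(x_t)\tp q_t$. Then $q_t\cdot V(x_t)$ is constant, and
\[
 \frac d{dt}\log|q_t|=-s(x_t,q_t),\qquad
 \frac d{dt}\log v_t=s(x_t,V(x_t)).
\]
Let $x\in\Reg$ and $q_0\perp V(x)$. Let $R_t:\R^2\to V(x_t)^\perp$ be a
continuous family of isometries with $R_te_2=q_t/|q_t|$, and put
\[
 X(t,z)=x_t+v_tR_tz .
\]
We have $|\dot v_t|\le Cv_t$, $|\dot R_t|\le C$, and
$|V(X)-V(x_t)|\le Cv_t|z|$. Hence $X$ is a local diffeomorphism for
$|z|<\e_0$, with $\e_0$ independent of the orbit, and
\[
 V(X)=\chi\,(\partial_tX+D_zX\,b),\qquad
 \chi=1+O(|z|),\quad b=B(t)z+O(|z|^2),\quad |D_zb|\le C.
\]
Nearby streamlines are thus the solutions of $\dot z=b(t,z)$. A different
choice of $q_0$ only rotates or reflects the coordinate $z$.

If $\dot z=Bz$, then $v_tR_tz_t$ solves the linearized flow modulo $V$.
Its scalar product with $q_t$ is constant. By incompressibility, its cross
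product with $V(x_t)$ is a transported covector. Therefore
\begin{equation}\label{eq:lin}
 \frac d{dt}\log\bigl(v_t^2|z_t|\bigr)=-s(x_t,R_tz_t^\perp),
\end{equation}
and $B$ is upper triangular, with
\begin{equation}\label{eq:B}
 B_{11}=\frac d{dt}\log\frac{|q_t|}{v_t^2},\qquad
 B_{22}=-\frac d{dt}\log\bigl(|q_t|v_t\bigr).
\end{equation}

\subsection{Reduction to the Cross Section}
For $P\in\R^2$, define
\[
 N_t=\tfrac34I+d\,R_t\tp S(x_t)R_t,\qquad
 \mathfrak a(t,P)=\frac{(P\tp N_tP)_+}{|P|},\qquad \mathfrak a(t,0)=0.
\]

\begin{lemma}[The Transversal Equation]\label{lem:reduce}
After decreasing $\e_0$, the following holds for $0<\e\le\e_0$. If $G$ is
an upper semicontinuous subsolution of \eqref{eq:G} that is
$C_0$-Lipschitz in time, and $T\in\R$, then
$W(t,z)=G(X(t,z),t+T)-CC_0\e t$ is, where defined, a subsolution of
\begin{equation}\label{eq:red}
 W_t+b\cdot DW+\e\,\mathfrak a(t,DW)\le0,\qquad |z|<\e .
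\end{equation}
\end{lemma}

\begin{proof}
Let $\alpha$ and $Q$ be the time derivative and gradient of a function
that touches $G$ from above at a point with position $X=X(t,z)$. Then
$|\alpha|\le C_0$ and $Y:=\alpha+V(X)\cdot Q\le-a(X,Q)$. Put
$P=v_tR_t\tp Q$. Since $|v_tQ-R_tP|=|V(x_t)\cdot Q|$, for small $|z|$ we
have
\[
 |v_tQ-R_tP|\le C(|Y|+C_0+|z||P|).
\]
As $a$ is Lipschitz and $a(X,v_tQ)\le C|Y|$, this gives
$a(x_t,R_tP)\le C(|Y|+C_0)+|P|/4$. Thus
$\mathfrak a(t,P)\le C(|Y|+C_0)$, and
\[
 \alpha+Q\cdot\partial_tX+b\cdot P=\alpha+\frac{Y-\alpha}\chi
 \le-\frac{|Y|}2+CC_0|z|\le-\e\,\mathfrak a(t,P)+CC_0\e .
\]
This inequality for $(t,z,t')\mapsto G(X(t,z),t')$ involves only
derivatives tangent to $\{t'=t+T\}$. By (V4) it restricts to that
hyperplane.
\end{proof}

An \emph{$\e$-flame} along the orbit is a family of open sets
$U_t=\{|z|<\e:W(t,z)<\ell\}$, where $W$ is a subsolution of
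\eqref{eq:red} and $\ell\in\R$. Its points are called \emph{burned}. By
(V3), burned points stay burned along $\dot z=b$.

\section{Permanent Compression Has Zero Volume}\label{sec:dyn}

This section concerns the flow alone. Fix any $\kappa>0$, and call $q$
\emph{compressed} at $x$ if $s(x,q)\le-\kappa$. Let $\Lambda_\kappa$ be
the compact invariant set of points that carry a transported covector
compressed for all $t\in\R$. By compactness,
\begin{equation}\label{eq:rec}
 \text{a recurrent point with a covector compressed for all large $t$
 lies in }\Lambda_\kappa .
\end{equation}

\subsection{Two Estimates Near Stagnation Points}
At a zero of $V$, let $\lambda_1\le\lambda_2\le\lambda_3$ be the real
parts of the eigenvalues of $DV$. They sum to zero. The set $Z_*$ of zeros
with $\lambda_2\le-\kappa$ is closed and consists of hyperbolic zeros, so
it is finite. Fix $\omega:\T^3\to[0,1]$ that equals $v$ near $Z_*$ and is
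positive and $C^1$ off $Z_*$. Then $v\le C\omega$. Put
\[
 g=v^2\omega,\qquad D_t=\frac{|q_t|^2\omega_t}{v_t}.
\]
Both $\log g_t$ and $\log D_t$ have uniformly bounded derivatives.

\begin{lemma}[Weighted Domination]\label{lem:dom}
There is $\mu_0\in(0,\kappa/2]$ such that, if $x\in\Reg$ and $q$ is
compressed on $[t,t']$, then $D_{t'}\ge c\,e^{4\mu_0(t'-t)}D_t$.
\end{lemma}

\begin{proof}
It suffices to find $T$ such that $D$ doubles on every compressed segment
of length $T$. The flow acts on the closure in $\T^3\times S^2\times S^2$
of the set of triples $(x,e,\nu)=(x,V/v,q/|q|)$. The function
\[
 f=\frac d{dt}\log D=-2s(x,\nu)-s(x,e)+V\cdot D\log\omega
\]
extends continuously to this closure, since it equals $-2s(x,\nu)$ near
$Z_*$. If no $T$ works, averaging over longer and longer segments gives an
ergodic measure on $\{s(x,\nu)\le-\kappa\}$ with $\int f\le0$.

If this measure lies over $Z_*$, then $f\ge2\kappa$. If it lies over
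$\Reg$, then $\log(\omega/v)$ has zero drift by recurrence, so
$\int f\ge2\kappa$. Otherwise it lies over a single zero with
$\lambda_2>-\kappa$. There the averages of $s(x,\nu)$ and $s(x,e)$ are
among the $\lambda_i$, and the first must be $\lambda_1<\lambda_2$. Hence
$\int f\ge-2\lambda_1-\lambda_3=\lambda_2-\lambda_1>0$. Each case is a
contradiction.
\end{proof}

Fix any $\mu\in(0,\mu_0]$ and $\gamma\in(0,\kappa/4]$. Their values will
be specified in Section~\ref{sec:growth}. For $0<r\le1$, define
\[
 \W_r=\{x:\ g(x_t)\ge re^{-\gamma|t|}\ \text{for all }t\in\R\}.
\]

\begin{lemma}[Slow Approach to Stagnation]\label{lem:slow}
If $Q\subset\Reg$ is compact, then $|Q\setminus\W_r|=o(r)$ as
$r\downarrow0$.
\end{lemma}

\begin{proof}
At a zero of rank at most one, $(DV)^2=0$, and so
$\|D\Phi_{\pm T}\|\le1+CT$. Recall that $V(y_T)=D\Phi_T(y)V(y)$. We can
therefore fix a large $T$ and an open neighborhood $O$ of all these zeros
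such that $g(y_{\pm T})<e^{\gamma T}g(y)$ on $O\cap\Reg$. Let
$O'=\bigcap_{|t|\le1}\Phi_t(O)$, a smaller open neighborhood. Then
\[
 |\{g\le\ell\}\setminus O'|\le C\ell\qquad\text{for all }\ell>0 .
\]
Indeed, near $Z_*$ the function $g$ is comparable to
$\dist(\cdot,Z_*)^3$. Near any other zero outside $O'$, it is comparable
to $v^2$, and two components of $V$ can be used as coordinates.

Let $x\in Q\setminus\W_r$ with $r$ small, and choose $t$ of least modulus
with $g(x_t)=re^{-\gamma|t|}$. Then $|t|\ge c\log(1/r)>T$. Moving from
time $t$ toward time $0$ by the amount $T$ multiplies $g$ by at least
$e^{\gamma T}$, so $x_t\notin O$. For the integer $k$ nearest to $t$, it
follows that $x_k\notin O'$ and $g(x_k)\le Cre^{-\gamma|k|}$. Since
$\Phi_k$ preserves volume,
\[
 |Q\setminus\W_r|\le\sum_{|k|\ge c\log(1/r)}Cre^{-\gamma|k|}=o(r).\qedhere
\]
\end{proof}

For a measurable set $E$, let $\partial^*E$ be the closed set of points
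all of whose neighborhoods meet both $E$ and its complement in positive
measure. In a connected open set disjoint from $\partial^*E$, the set $E$
has zero or full measure.

\begin{lemma}[Typical Pairs Across an Interface]\label{lem:pairs}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $Q\subset\Reg$ be a closed ball with $0<|E\cap Q|<|Q|$, and let
$c>0$. For all small $r$, there are two points of $Q\cap\W_r$ within
distance $cr$, exactly one of which lies in $E$. They can be chosen
outside any prescribed null set.
\item If $\partial^*E\cap\Reg=\emptyset$, then $\partial^*E$ contains no
zero of rank at least two.
\end{enumerate}
\end{lemma}

\begin{proof}
By Fubini's theorem, there is $h$ for which
$\{x\in E\cap Q:x+h\in Q\setminus E\}$ has positive measure. Join each
such $x$ to $x+h$ in $k=\lceil|h|/(cr)\rceil$ equal steps. The starting
points whose chain meets $Q\setminus\W_r$ or the null set have measure at
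most $(k+1)\,o(r)\to0$. Two consecutive points of any other chain give
(i). For (ii), note that near such a zero all zeros lie on a $C^1$ curve,
whose local complement is connected and has full measure.
\end{proof}

\subsection{Boxes and Needles}
A continuum \emph{crosses the box} $(\xi,\zeta)$ if it is contained in
$[-\xi,\xi]\times[-\zeta,\zeta]$ and meets both vertical sides. Suppose
that $q_t\perp V(x_t)$ is compressed on $[t_1,t_2)$, which may be empty or
unbounded. For $M>1$ and $t_1\le t\le t_2+1$, set
\[
 \varrho_t=\frac{\omega_t}M\max_{t_1\le t'\le t}
 \frac{D_{t'}}{D_t}e^{2\mu(t-t')} .
\]
Lemma~\ref{lem:dom} and \eqref{eq:B} give, with $C$ independent of $M$,
\begin{equation}\label{eq:rho}
 \varrho_{t_1}=\frac{\omega_{t_1}}M,\qquad
 \frac{\omega_t}M\le\varrho_t\le\frac{C\omega_t}M,\qquad
 (\log\varrho)'\ge B_{22}-B_{11}+2\mu .
\end{equation}

\begin{lemma}[Crossings Persist]\label{lem:box}
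For every large $M$ there is $\delta>0$ with the following property. Let
$\zeta_t=\varrho_t\xi_t$, where either $(\log\xi)'\equiv B_{11}-\mu$ or
$(\log\zeta)'\equiv B_{22}+\mu$. Let $\Gamma$ cross the box
$(\xi_{t_1},\zeta_{t_1})$. As long as $\xi_t\le\delta\omega_t$, the image
of a subcontinuum of $\Gamma$ under $\dot z=b$ crosses the box
$(\xi_t,\zeta_t)$.
\end{lemma}

\begin{proof}
In both cases \eqref{eq:rho} gives $(\log\xi)'\le B_{11}-\mu$ and
$(\log\zeta)'\ge B_{22}+\mu$. For $w=(z_1/\xi,z_2/\zeta)\in[-1,1]^2$,
\[
 \dot w_1=\bigl(B_{11}-(\log\xi)'\bigr)w_1+O(\varrho+\xi),\qquad
 \dot w_2=\bigl(B_{22}-(\log\zeta)'\bigr)w_2+O(\xi/\varrho).
\]
The errors are $O(1/M+M\delta)$, and we make them smaller than $\mu/2$.
Trajectories then leave the square only through its vertical sides, and
they do so transversally. Stopping each trajectory at these sides defines
a continuous map, so the stopped image of $\Gamma$ crosses the square. For
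each $k$, this image contains a continuum crossing $\{|w_1|\le1-1/k\}$,
which consists of points that were never stopped. A Hausdorff limit of
these continua is the required crossing.
\end{proof}

An \emph{$(\ell,\eta)$-needle at} $x\in\Reg$ is a continuum in $\R^3$
within Hausdorff distance $\eta\ell$ of a segment of half length $\ell$
that is centered at $x$ and orthogonal to $V(x)$. On a compact subset of
$\Reg$, and for small $\ell$,
\begin{equation}\label{eq:shift}
 \text{an $(\ell,\eta/3)$-needle at $y$ is an $(\ell,\eta)$-needle at $x$
 whenever $|x-y|\le\eta\ell/3$.}
\end{equation}

\begin{lemma}[The Forward Alternative]\label{lem:forward}
Let $Q\subset\Reg$ be compact and let $\eta_1>0$. There are $\eta,c>0$
such that, if $x\in Q\cap\W_r$ and $\Gamma$ is an $(\ell,\eta)$-needle at
$x$ with $\ell\le cr$, then one of the following holds for some
transported $q_t\perp V(x_t)$.
\begin{enumerate}[label=\textup{(\alph*)}]
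\item $q_t$ is compressed for all large $t$, and the distance from $x_t$
to the forward orbit of $\Gamma$ tends to zero.
\item At some time $t\ge0$ we have $s(x_t,q_t)\ge-\kappa$, and a part of
$\Gamma$, moved forward along streamlines to the section at $x_t$, crosses
a box with $\xi\le\eta_1$ and $\zeta\le\eta_1\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $M$ so large that $\varrho\le\eta_1$, and take $q_0$ orthogonal to
$V(x)$ and to the segment. In the coordinates $(t,z)$, the needle lies in
$\{|t|+|z_2|\le C\eta\ell\}$. Move it forward to the section
$t_1=C\eta\ell$. If $\eta$ and $c$ are small, the result contains a
crossing of the box with $\xi=\ell/(2v_0)$ and $\zeta=\xi\omega_{t_1}/M$.

Let $t_2\in[t_1,\infty]$ be the first time at which
$s(x_t,q_t)\ge-\kappa$. Evolve the box by $(\log\zeta)'=B_{22}+\mu$ and
$\xi=\zeta/\varrho$. By \eqref{eq:B},
$v_t\zeta_t\le C\ell e^{-\kappa t/2}$ up to time $t_2$. Since
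$v\omega^2\ge g/C$,
\[
 \frac{\xi_t}{\omega_t}\le\frac{M\zeta_t}{\omega_t^2}
 \le\frac{C\ell e^{-\kappa t/2}}{g_t}\le\frac{C\ell}r\,e^{-\kappa t/4}.
\]
For small $c$, Lemma~\ref{lem:box} applies up to time $t_2$. We obtain (a)
if $t_2=\infty$ and (b) otherwise.
\end{proof}

\subsection{The Zero Volume Theorem}

\begin{theorem}[Permanent Compression Is Null]\label{thm:null}
For every $C^2$ divergence free field on $\T^3$ and every $\kappa>0$, the
set $\Lambda_\kappa$ has measure zero.
\end{theorem}

\begin{proof}
As $\kappa$ is arbitrary, it suffices to treat
$\Lambda=\Lambda_{2\kappa}$. Call a covector \emph{admissible} if it
satisfies $s\le-2\kappa$ along its whole orbit. Such a covector tends to
zero as $t\to-\infty$. It therefore annihilates every vector that stays
bounded in backward time, including $V$. In particular, $DV$ is not
nilpotent at a zero in $\Lambda$. These zeros thus have rank at least two,
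and they form a null set.

\textit{Step 1: Unstable arcs.}
Suppose that $|\Lambda|>0$. Almost every $y\in\Lambda$ has a negative
Lyapunov exponent and a zero exponent along $V$, and hence also a positive
one. By (D1), a neighborhood of $y$ in its unstable manifold lies in
$\Lambda$. This is a $C^1$ arc in $\Lambda$, transverse to $V$, whose
tangents are annihilated by all admissible covectors. Call any arc with
these properties \emph{unstable}. The class is preserved by taking subarcs
and by holonomy along streamlines.

Fix a compact set $Q\subset\Reg$ and $\eta>0$. We claim that there is
$c>0$ such that almost every $y\in\Lambda\cap Q\cap\W_r$ has, for each
$\ell\le cr$, an $(\ell,\eta/3)$-needle that is an unstable arc. Use the
coordinates given by an admissible covector at $y$, and take $M$ large.
For $t\le0$, define $\xi_t$ by $v_0\xi_0=\ell$ and
$(\log\xi)'=B_{11}-\mu$. By \eqref{eq:B},
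\[
 v_t^2\xi_t\le C\ell e^{-\kappa|t|}\le\delta g_t,
\]
that is, $\xi_t\le\delta\omega_t$. The local unstable manifold of a
typical point, projected to its section, has a horizontal tangent. It
therefore contains a crossing of each box of aspect ratio $\omega/M$ below
a positive size that depends measurably on the point. By Poincar\'e
recurrence, this size and $v$ are bounded below along a sequence
$t_1\to-\infty$, and along it $\xi_{t_1}\to0$. Lemma~\ref{lem:box} on
$[t_1,0]$ proves the claim.

\textit{Step 2: $\Lambda$ is the whole torus.}
Suppose that $0<|\Lambda\cap Q|<|Q|$ for a closed ball $Q\subset\Reg$.
Take $\eta_1$ small, and take $\eta$ from Lemma~\ref{lem:forward}. By
Step~1, Lemma~\ref{lem:pairs}(i), and \eqref{eq:shift}, that lemma applies
to some recurrent point $x\notin\Lambda$ and some unstable arc $\Gamma$.
In case (a), $\dist(x_t,\Lambda)\to0$, which contradicts recurrence. In
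case (b), an unstable arc crosses the box, so at one of its points the
tangent has slope at most $\eta_1$. An admissible covector there is
orthogonal to this tangent and to $V$. It therefore makes an angle
$O(\eta_1)$ with $\pm q_t$. Hence
$s(x_t,q_t)\le-2\kappa+C\eta_1<-\kappa$, which contradicts (b).

Thus $\partial^*\Lambda$ consists of zeros in $\Lambda$, and it is empty
by Lemma~\ref{lem:pairs}(ii). As $\Lambda$ is closed, $\Lambda=\T^3$.

\textit{Step 3: There are no zeros.}
Let $o$ be a zero with $\lambda_2\ge0$. Then $\lambda_1<0$ is a simple
eigenvalue, with eigenvector $h$, and every admissible covector at $o$ is
a left eigenvector for $\lambda_1$. On the other hand, a limit of unit
admissible covectors at $o+\sigma h$, as $\sigma\downarrow0$, is
admissible and annihilates $h$. This is impossible for a simple
eigenvalue. Every zero therefore has $\lambda_2<0$, so it is hyperbolic
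with $\det DV>0$. Since $\T^3$ has Euler characteristic zero, the
Poincar\'e--Hopf theorem shows that there are none.

\textit{Step 4: The flow is Anosov.}
Now $v$ is bounded below. Two independent admissible covectors at one
point would have a cross product that is a constant multiple of $V(x_t)$
and tends to zero in backward time. Hence the admissible covectors form an
invariant line field, which is continuous because its graph is closed. By
\eqref{eq:B}, the linear Poincar\'e flow has a uniformly expanded
invariant line bundle with uniformly contracted quotient. It is therefore
hyperbolic, which contradicts (D2).
\end{proof}

\section{Ignition and Growth of Small Flames}\label{sec:growth}

From now on, $\kappa=1/(2d)$.

\begin{lemma}[Ignition]\label{lem:ignite}
There are $\eta_0,c_0>0$, and for each $\e\le\e_0$ there is $\delta>0$,
with the following property. Suppose that $s(x_t,q_t)\ge-\kappa$, and that
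an $\e$-flame contains at time $t$ a continuum $\Gamma$ crossing a box
with $\xi\le\delta$ and $\zeta\le\eta_0\xi$. Then
$U_{t+1}\supset\{|z|\le c_0\xi\}$.
\end{lemma}

\begin{proof}
Take $t=0$, and use Lagrangian coordinates $z=\Psi_t(w)$ for $b$. In these
coordinates $\Gamma$ stays burned, and the Hamiltonian of \eqref{eq:red}
is $\e\,\mathfrak a(t,D\Psi_t^{-\mathsf T}P)$. Since
$\mathfrak a(0,\pm e_2)\ge1/4$ and $D\Psi_t=I+O(t)$, there is $k\in(0,1)$
such that this Hamiltonian is at least $\e/10$ whenever $0\le t\le k$,
$|P_2|=1$, and $|P_1|\le k$. Put $\eta_0=k/8$.

Suppose that a point $w^*$ with $|w^*|\le k\xi/8$ is unburned at time $k$,
and hence at all times in $[0,k]$. Let $O$ be its component in
$(-\xi,\xi)^2\setminus\Gamma$. The continuum $\Gamma$ separates the top of
the square from the bottom, so by symmetry we may assume that
$O\subset\{w_2\le\zeta\}$. Set
\[
 \psi(w)=w_2-\frac{kw_1^2}{2\xi},\qquad
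 m(t)=\max\{\psi(w):w\in\overline O\text{ is unburned at time }t\}.
\]
Then $-k\xi/4\le\psi(w^*)\le m(t)\le\zeta$. On $\partial O\setminus\Gamma$
we have $\psi\le-3k\xi/8$, so the maximum is attained in $O$. At a
maximizer, test the indicator of the unburned set with $-\psi$ plus a
function of time. This shows that the upper semicontinuous function $m$
satisfies $m'\le-\e/10$ in the viscosity sense on $(0,k)$, which is
impossible if $\xi\le\e/10$. Hence $\{|w|\le k\xi/8\}$ is burned at time
$k$, and we transport it to time $1$.
\end{proof}

\subsection{A Model Flame}
Fix an orbit in $\Reg$, a starting time $t_0$, and a large number $M$. We
define a shape with half length $\xi_t$ and half width $\zeta_t$ that
alternates between two stages. Its construction is homogeneous in the
initial radius.

\textit{Round stage.}
The stage starts from a disc. The shape is the ellipse
$\{z\tp A^{-1}z\le1\}$, with semiaxes $\xi\ge\zeta$, where
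\begin{equation}\label{eq:ellipse}
 \dot A=BA+AB\tp-2\mu A+\frac{f(\bar s)}{\tr A^{-1}}N_t,\qquad
 \bar s=\frac{\tr\bigl(A^{-1}R_t\tp S(x_t)R_t\bigr)}{\tr A^{-1}} .
\end{equation}
Here $f:\R\to[0,1]$ is a fixed Lipschitz function, equal to $0$ on
$(-\infty,-\kappa]$ and to $1$ on $[-\kappa/2,\infty)$. The derivatives of
$\log\det A$ and $\log\tr A$ are bounded, so $A$ stays positive definite.
The stage ends at the first time $t_1$ at which $\zeta/\xi=\omega/M$.

\textit{Thin stage.}
Take $q_{t_1}$ along the minor axis, and use the corresponding
coordinates. Let $t_2\ge t_1$ be the first time at which
$s(x_t,q_t)\ge-\kappa$. On $[t_1,t_2+1)$ the shape is the box given by
$(\log\xi)'=B_{11}-\mu$ and $\zeta=\varrho\xi$. At time $t_2+1$, a new
round stage starts from the disc of radius $c_0\xi_{t_2}$.

Either stage may last forever. We call the model \emph{burned} at time $t$
if $U_t$ contains the ellipse, or contains a continuum crossing the box,
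respectively. Put $L_t=v_t^2\xi_t$.

\begin{proposition}[Growth of the Model Flame]\label{prop:model}
One can fix $\mu$ and $\gamma$ so that the following holds for every large
$M$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $L_t\le C_M\,v_{t'}^{-1/2}e^{-\gamma(t'-t)}L_{t'}$ for
$t_0\le t\le t'$.
\item For each $\e\le\e_0$ there is $\delta=\delta(M,\e)\le\e/2$ such
that, if an $\e$-flame contains the initial disc, then the model remains
burned as long as $L_t\le\delta g_t$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) For a small $\vartheta\in(0,1/2)$, consider
\[
 F=(v^3\xi\zeta)^{1-\vartheta}L^{2\vartheta}
  =L^2\Bigl(\frac\zeta{v\xi}\Bigr)^{1-\vartheta}.
\]
In a round stage, \eqref{eq:B} gives $\tr B=-3(\log v)'$, and so
\[
 \bigl(\log(v^3\sqrt{\det A})\bigr)'
 =\tfrac12f(\bar s)\bigl(\tfrac34+d\bar s\bigr)-2\mu
 \ge\tfrac18f(\bar s)-2\mu .
\]
Write $A=\sum_iz_iz_i\tp$ and apply \eqref{eq:lin} to each $z_i$. Since
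$\sum_iz_i^\perp(z_i^\perp)\tp=(\det A)A^{-1}$, we obtain
\[
 \bigl(\log(v^4\tr A)\bigr)'\ge-2\bar s-Cf(\bar s)-2\mu .
\]
Add these inequalities with weights $1-\vartheta$ and $\vartheta$. Either
$\bar s\le-\kappa/2$ or $f(\bar s)=1$, so for small $\vartheta$ the sum is
at least $\vartheta\kappa-2\mu$. Fix $\mu\le\vartheta\kappa/4$. As
$\xi^2\le\tr A\le2\xi^2$, the quantity $F$ grows exponentially up to a
factor $2$.

In a thin stage, $L$ is a constant multiple of $|q_t|e^{-\mu t}$. By
\eqref{eq:rho}, $v^3\xi\zeta=L^2\varrho/v$ is comparable to a constant
multiple of $D_te^{-2\mu t}$. Using Lemma~\ref{lem:dom}, we conclude that
within any one stage
\[
 F_{t'}\ge c\,e^{2\gamma(t'-t)}F_t,
\]
with $c,\gamma>0$ independent of $M$. The function $F$ is continuous at
$t_1$. At $t_2+1$ the ratio $\zeta/\xi$ jumps from at most $C/M$ to $1$,
so $F$ is multiplied by at least $c'M^{1/2}$. For large $M$ this offsets
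the loss $c^2$ of a full cycle. Hence
$F_{t'}\ge c^2e^{2\gamma(t'-t)}F_t$ for all $t\le t'$. Finally,
$\omega/M\le\zeta/\xi\le1$ and $v\le C\omega$ give
$c_ML^2\le F\le CL^2/v$. This proves (i).

(ii) The hypothesis says that $\xi\le\delta\omega$. In a round stage, put
$\varphi=z\tp A^{-1}z-1$ and $P=A^{-1}z$. On $\{\varphi=0\}$ we have
$|P|\le1/\zeta$, and $1/\tr A^{-1}\le\zeta^2$. By \eqref{eq:ellipse},
\[
 \varphi_t+b\cdot D\varphi+\e\,\mathfrak a(t,D\varphi)
 \ge2\mu-C\frac{\xi^2}\zeta+(P\tp N_tP)_+\,(2\e\zeta-\zeta^2).
\]
This is positive for small $\delta$, because $\xi^2/\zeta\le M\delta$ and
$\zeta\le\delta$. By comparison, the closed ellipse stays burned. At time
$t_1$ its major axis crosses the box. Lemma~\ref{lem:box} covers the thin
stage, and Lemma~\ref{lem:ignite} burns the next disc.
\end{proof}

\begin{corollary}[Needles and Discs of Definite Size]\label{cor:size}
Let $Q\subset\Reg$ be compact and let $y\in Q\cap\W_r$. Suppose that, at
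some time $t_0<0$, an $\e$-flame along the orbit of $y$ contains the
closed disc of radius $\min\{\e/2,\,v_{t_0}^{-2}e^{\gamma t_0}\}$ about
$0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For each $\eta>0$ there is $c=c(Q,\eta,\e)>0$ such that $X(0,U_0)$
contains an $(\ell,\eta)$-needle at $y$ for every $\ell\le cr$.
\item If $y$ is recurrent and $y\notin\Lambda_\kappa$, then
$U_{T_1}\supset\{|z|\le r_1\}$, where $T_1,r_1>0$ depend only on $y$ and
$\e$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), take $M$ so large that $\varrho\le\eta$. Start the model at
$t_0$, and scale it so that $v_0\xi_0=\ell$. For $t_0\le t\le0$,
Proposition~\ref{prop:model}(i) gives
\[
 L_t\le C\ell e^{-\gamma|t|}\le\delta re^{-\gamma|t|}\le\delta g_t .
\]
In particular, the initial disc lies in the given one. The model is
therefore burned at time $0$, and its major axis or crossing continuum is
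the needle.

For (ii), \eqref{eq:rec} and compactness give $T_0$ such that no covector
at $y$ stays compressed on $[0,T_0]$. Whatever $t_0$ is, the model is then
in a round stage at some time $t_*\in[0,T_0+1]$. Scale it so that
$L_{t_*}$ is a small constant depending only on $y$ and $\e$. As before,
it is burned at time $t_*$. Its minor semiaxis is at least
$\xi_{t_*}\omega_{t_*}/M$, which is bounded below. Transport a smaller
disc to time $T_1=T_0+1$.
\end{proof}

\section{The Largest Persistent Set}\label{sec:K}

If $E$ is persistent, its complement $U$ is open and forward invariant.
Lemma~\ref{lem:reduce}, with $G=\mathbf 1_E$ and $C_0=0$, shows that $U$
defines an $\e_0$-flame along every orbit in $\Reg$. If $y\in U\cap\W_r$
is recurrent, the hypothesis of Corollary~\ref{cor:size} holds: take
$t_0\to-\infty$ with $y_{t_0}\to y$.

\begin{proposition}[Liouville Theorem]\label{prop:liouville}
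Every proper persistent set $E\subset\T^3$ has measure zero.
\end{proposition}

\begin{proof}
Since $|U|>0$, it suffices to show that $\partial^*E=\emptyset$.

\textit{Points of $\Reg$.}
Suppose that $0<|E\cap Q|<|Q|$ for a closed ball $Q\subset\Reg$. The sets
$\Phi_{-t}(E)$ decrease with $t$ and have the same volume, so almost every
point of $E$ stays in $E$ forever. By Lemma~\ref{lem:pairs}(i) and
Theorem~\ref{thm:null}, for any $c>0$ and small $r$ there are recurrent
points $x\in E\setminus\Lambda_\kappa$ and $y\in U$ in $Q\cap\W_r$, with
$|x-y|\le cr$, such that the orbit of $x$ stays in $E$.

Choose $\eta_1$ small enough for Lemma~\ref{lem:ignite}. By
Corollary~\ref{cor:size}(i) and \eqref{eq:shift}, for small $c$ there is a
needle at $x$, contained in $U$, to which Lemma~\ref{lem:forward} applies.
Alternative (a) is excluded by \eqref{eq:rec}. Alternative (b) and
Lemma~\ref{lem:ignite} give $x_{t+1}\in U$, a contradiction. Thus
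$\partial^*E\cap\Reg=\emptyset$.

\textit{Zeros.}
Let $o\in\partial^*E$. By Lemma~\ref{lem:pairs}(ii), its rank is at most
one. If the rank is zero, then $H(x,q)\ge|q|/2$ near $o$, and
$\mathbf 1_E$ is locally constant, which is impossible. Hence
$DV(o)=km\tp$ with nonzero vectors $k\perp m$. The nearby zeros lie on the
$C^2$ surface $\Sigma=\{k\cdot V=0\}$. Locally, one side of $\Sigma$ is
then contained in $E$, and the other meets $E$ in a null set. It follows
that $\Sigma\subset\partial^*E$ near $o$, so $V$ vanishes on $\Sigma$.
Consequently, the direction of $V(x)$ tends to $\pm k$ as $x\to o$. Since
$s(o,q)=0$ for $q\perp k$, we have $\mathfrak a(t,P)\ge|P|/2$ along orbit
segments near $o$.

Let $x$ be close to $o$ on the side where $E$ is null. As $U$ is dense
there, $U_{-1}$ contains points arbitrarily close to $z=0$. Near $z=0$ we
have $|b|\le\e_0/4$, so by \eqref{eq:red} burned discs expand at speed at
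least $\e_0/4$. Hence $x\in U$. Thus $E$ is locally a closed side of
$\Sigma$. Testing $\mathbf 1_E$ at $o$ gives $H(o,\pm m)\le0$ for one
choice of sign, whereas $H(o,\pm m)=|m|$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)}]
Let $K$ be the closure of the union of all proper persistent sets. Finite
unions of such sets are persistent and null, and hence proper. Therefore
$K=\overline{\bigcup_jE_j}$ for an increasing sequence of them, and $K$ is
persistent by (V2). Choose a recurrent point $y\in\bigcup_r\W_r$ outside
the null set $\Lambda_\kappa\cup\bigcup_jE_j$.
Corollary~\ref{cor:size}(ii) gives one transversal disc that misses every
$E_j$. Its forward orbit has nonempty interior and also misses every
$E_j$. So $K$ is proper, and it is null by
Proposition~\ref{prop:liouville}.
\end{proof}

Fix $p$, and write $G=G^p$ and $u=u^p$. By (V1), $|u_t|\le C_0$.

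\begin{proposition}[One Ball Burns the Bulk]\label{prop:harnack}
For every closed ball $\mathcal B$ and every compact set
$Q\subset\T^3\setminus K$, there is $C$ such that
$\max_Qu(\cdot,t)\le\max_{\mathcal B}u(\cdot,t)+C$ for all $t>0$.
\end{proposition}

\begin{proof}
By (V4), each $w=u(\cdot,t)$ is a subsolution of $H(x,Dw)\le C$, with $C$
independent of $t$. Suppose that
$M_j=\max_Qw_j-\max_{\mathcal B}w_j\to\infty$ along a sequence of these
functions. By (V2), the functions
\[
 \min\bigl\{1,(w_j-\max\nolimits_{\mathcal B}w_j)_+/M_j\bigr\}
\]
are subsolutions of $H\le C/M_j$. The set where their upper relaxed limit
equals $1$ is therefore persistent. It misses the interior of
$\mathcal B$ and meets $Q$, which contradicts the maximality of $K$.
\end{proof}

Fix a closed ball $\mathcal B_*$ disjoint from $K$, and set
\[
 \underline m(t)=\min_{\T^3}u(\cdot,t),\qquad
 \overline m(t)=\max_{\mathcal B_*}u(\cdot,t).
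\]
By (V3), $u(\Phi_\sigma x,t)\le u(x,t)+C\sigma$ for $\sigma\ge0$. Hence
Proposition~\ref{prop:harnack} also holds when $\mathcal B$ is a disc
transverse to $V$. In fact an arc is enough.

\begin{lemma}[Transversal Arcs Ignite]\label{lem:arc}
If $\Gamma$ is a compact $C^1$ arc transverse to $V$, then
$\overline m(t)\le\max_\Gamma u(\cdot,t)+C_\Gamma$ for all $t>0$.
\end{lemma}

\begin{proof}
The forward orbit of $\Gamma$ contains a $C^1$ surface tangent to $V$. Let
$\Sigma$ be a compact piece of its interior. Take $\eta_1$ small enough
for Lemma~\ref{lem:ignite}, take $\eta,c$ from Lemma~\ref{lem:forward},
and put $\ell=cr$. For small $r$, the surface contains an
$(\ell,\eta/3)$-needle at every point of $\Sigma$. The
$\eta\ell/3$-neighborhood of $\Sigma$ has volume at least $c'r$. By
Lemma~\ref{lem:slow} and Theorem~\ref{thm:null}, it contains a recurrent
point $x\in\W_r\setminus\Lambda_\kappa$.

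By \eqref{eq:shift} and \eqref{eq:rec}, alternative (b) holds at $x$. The
resulting continuum does not depend on $t$, and on it
$u(\cdot,t)\le\max_\Gamma u(\cdot,t)+C$. Lemmas~\ref{lem:reduce}
and~\ref{lem:ignite} give the same bound, with a larger constant, on a
fixed transversal disc. Proposition~\ref{prop:harnack} finishes the proof.
\end{proof}

\section{Completion of the Proof of Theorem~\ref{thm:main}}
\label{sec:completion}

It remains to compare $\overline m$ with $\underline m$. The next lemma
holds in every dimension.

\begin{lemma}[A Flame Without Balls Is Only Transported]\label{lem:dense}
Let $G_j$ be continuous solutions of \eqref{eq:G} on a common open time
interval, locally uniformly bounded below. Suppose that
$\max_{\mathcal B}G_j(\cdot,t)\to\infty$ for every closed ball
$\mathcal B$, locally uniformly in $t$. Then the lower relaxed limit
$\underline G$ of the $G_j$ is nondecreasing along the trajectories of
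$V$.
\end{lemma}

\begin{proof}
By (V3), it suffices to show that
$\underline G_t+V\cdot D\underline G\ge0$ in the viscosity sense. Suppose
that this fails at $(x_0,t_0)$, and pass to Lagrangian coordinates based
at time $t_0$. The equation becomes $G_t+\mathcal A(x,t,DG)=0$, with
\[
 \mathcal A(x,t,q)=\frac{(q\tp N(x,t)q)_+}{|J(x,t)q|},
\]
where $N$ is symmetric, $J$ is invertible, and both are locally Lipschitz.
There is a $C^1$ function $\phi$ with $\phi_t(x_0,t_0)<0$ such that
$\underline G-\phi$ has a strict local minimum $0$ at $(x_0,t_0)$. Choose
a unit vector $e$ with $ND\phi=-|ND\phi|\,e$ at that point. The closed
sets $E_j=\{G_j\ge\phi(x_0,t_0)+1\}$ become dense in each time slice, and
their indicators are subsolutions.

Let $\eta>0$ be small, and put $\sigma(t)=\eta-L(t-t_0)$, where
$L=C/\eta$ with $C$ large. We work so close to $(x_0,t_0)$ that
$\eta/2\le\sigma\le2\eta$ and $ND\phi$ varies by at most $\eta$. Let
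$\rho_j(x,t)$ be the least $\lambda\ge0$ such that
\[
 (y,t')\in E_j\quad\text{for}\quad t'=t+\lambda/\eta,\quad
 y=x+\lambda(e+\sigma(t')w),\quad\text{and some }|w|\le1 .
\]
The functions $\rho_j$ are lower semicontinuous. By density, they tend to
zero uniformly near $(x_0,t_0)$. We claim that $\phi-\rho_j/\eta$ is a
strict subsolution wherever $\rho_j>0$.

Let $\psi$ touch $-\rho_j$ from above at such a point, and write
$(\alpha,q)=(\psi_t,D\psi)$ there. The optimal $(y,t',\lambda,w)$ is then
a local maximizer of
\[
 -\lambda-\psi\bigl(y-\lambda(e+\sigma(t')w),\,t'-\lambda/\eta\bigr),
 \qquad (y,t')\in E_j,\quad \lambda>0,\quad |w|\le1 .
\]
Varying $w$ gives $q\cdot w=|q|$. Varying $\lambda$ gives
$-\alpha=\eta(q\cdot e+\sigma|q|-1)$. Varying $(y,t')$ and using the
subsolution property of $E_j$ gives
$\alpha+L\lambda|q|+\mathcal A(y,t',q)\le0$. By the choice of $L$,
\[
 0\le\mathcal A(x,t,q)\le-\alpha=\eta\,(q\cdot e+\sigma|q|-1).
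\]
For $Q=q/\eta$, it follows that
\[
 |Q|\ge\frac1{2\eta},\qquad -Q\cdot e\le2\eta|Q|,\qquad
 \mathcal A(x,t,Q)\le2\eta|Q| .
\]
The first two bounds give
$(D\phi+Q)\tp N(D\phi+Q)\le Q\tp NQ+C\eta|Q|$. Together with the third,
this yields
\[
 \mathcal A(x,t,D\phi+Q)\le\mathcal A(x,t,Q)\Bigl(1+\frac C{|Q|}\Bigr)+C\eta
 \le-\frac\alpha\eta+C\eta,
\]
with $C$ independent of $\eta$. Hence
$\phi_t+\alpha/\eta+\mathcal A(x,t,D\phi+Q)\le\phi_t+C\eta$, which is
uniformly negative for small $\eta$. This proves the claim.

Along a subsequence, $G_j-\phi+\rho_j/\eta$ has local minima at points
that tend to $(x_0,t_0)$ and at which $G_j\to\phi(x_0,t_0)$. These points
are eventually outside $E_j$, so $\rho_j>0$ near them. This contradicts
the local comparison principle in (V1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)}]
By comparison, $\underline m$ is superadditive. Hence
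$\Hbar(p):=-\lim_{t\to\infty}\underline m(t)/t$ exists. It is positively
homogeneous, and it is Lipschitz by (V1). On a compact subset of
$\T^3\setminus K$, Proposition~\ref{prop:harnack} gives
$\underline m\le u\le\overline m+C$. It therefore suffices to prove that
\begin{equation}\label{eq:goal}
 \overline m(t)\le-t\Hbar(p)+o(t).
\end{equation}
Put $h_T=\max_xp\cdot(\Phi_Tx-x)$. The limit $h=\lim h_T/T$ is the maximum
of $\int p\cdot V\,d\pi$ over invariant probability measures $\pi$, and it
is attained at an ergodic one. Since $G$ is nonincreasing along
trajectories, $\Hbar(p)\ge h$.

\textit{Case 1: $\Hbar(p)>h$.}
Fix $T$ and $h'<\Hbar(p)$ with $h_T+1\le h'T$. We claim that, for some
$C$ and all $t\ge T+1$,
\begin{equation}\label{eq:dich}
 \overline m(t)\le\underline m(t)+C\qquad\text{or}\qquad
 \underline m(t)\ge\underline m(t-T)-h'T .
\end{equation}
Otherwise the second inequality fails along a sequence $t_j$ with
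$\overline m(t_j)-\underline m(t_j)\to\infty$. By
Proposition~\ref{prop:harnack} and $|u_t|\le C_0$, the functions
$G_j=G(\cdot,t_j+\cdot)-\underline m(t_j)$ satisfy the hypotheses of
Lemma~\ref{lem:dense}. By periodicity, $\underline G(x,0)=p\cdot x$ at
some $x$. But
\[
 \underline G(x_{-T},-T)\ge p\cdot x_{-T}+h'T>p\cdot x,
\]
which contradicts that lemma.

Enlarge $C$ so that the first inequality in \eqref{eq:dich} holds for
$t\le T+1$. Given $t$, let $t'$ be the first of $t,t-T,t-2T,\dots$ at
which it holds. Then $\underline m(t)\ge\underline m(t')-h'(t-t')$, while
$\underline m(t)-\underline m(t')=-\Hbar(p)(t-t')+o(t)$. Hence
$t-t'=o(t)$, and \eqref{eq:goal} follows from
\[
 \overline m(t)\le\underline m(t')+C+C_0(t-t').
\]

\textit{Case 2: $\Hbar(p)=h$, and some ergodic maximizer has
$\pi(\Reg)=1$.}
For $\pi$-almost every $y$, the point $y$ is recurrent and
$p\cdot(y-y_{-T})=hT+o(T)$. Birkhoff's theorem applied to $(\log g_t)'$,
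together with recurrence, gives $\log g(y_t)=o(|t|)$. Hence $y\in\W_r$ for
some $r$.

If $\pi(\Lambda_\kappa)=1$, then $\pi$ has a positive Lyapunov exponent,
as in the proof of Theorem~\ref{thm:null}. By (D1), a typical $y$ lies on
a $C^1$ arc $\Gamma$, transverse to $V$, whose backward images have
bounded diameter. For $x\in\Gamma$ we have
$G(x,T)\le p\cdot x_{-T}\le p\cdot y_{-T}+C$, and Lemma~\ref{lem:arc}
gives \eqref{eq:goal}.

If $\pi(\Lambda_\kappa)=0$, take a typical $y\notin\Lambda_\kappa$. Let
$\e\le\e_0$ and $T>1$, and let $W$ be the function in
Lemma~\ref{lem:reduce} for the orbit of $y$. At time $t_0=1-T$,
\[
 W<p\cdot y_{-T}+C\e T+C\qquad\text{on }\{|z|<\e\}.
\]
By Corollary~\ref{cor:size}(ii), the same bound holds at time $T_1$ on a
disc that does not depend on $T$. Proposition~\ref{prop:harnack} gives
$\overline m(T)\le-hT+C\e T+o(T)$. Since $\e$ is arbitrary,
\eqref{eq:goal} follows.

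\textit{Case 3: $\Hbar(p)=h$, and every ergodic maximizer sits at a zero
of $V$.}
Here $h=0$. This case does not occur if $\int V=0$, because normalized
Lebesgue measure on $\Reg$ and almost all of its ergodic components would
then be maximizers. If instead all zeros are hyperbolic, the
Poincar\'e--Hopf theorem gives one with $\det DV<0$. Its unstable manifold
is a surface, so it contains an arc $\Gamma$ transverse to $V$ whose
backward orbit is bounded in $\R^3$. Then $u\le C$ on $\Gamma$ for all
time, and Lemma~\ref{lem:arc} gives \eqref{eq:goal}.
\end{proof}

\section{Phase Separation in Dimension Four}\label{sec:four}

We prove Theorem~\ref{thm:four}. It suffices to treat $n=4$, since the
field can be extended trivially to further variables. In this section $X$
denotes a vector field, and constants do not depend on $d$.

\subsection{An Anosov Jet}
A Riemann surface $\Sigma$ of genus two embeds in its Jacobian, and the
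embedding induces an isomorphism on $H_1$ \cite{GH}. Identify the Jacobian
linearly with $\T^4$. Its complex tangent bundle is trivial, so the normal
bundle of $\Sigma$ is dual to $T\Sigma$. The boundary $\mathcal M$ of a
thin tube around $\Sigma$ is therefore a copy of the unit tangent bundle
of $\Sigma$. The forms $dx_1,\dots,dx_4$ are independent in
$H^1(\mathcal M;\R)$. We take the tube so thin that its projection to the
variables $(x_2,x_3,x_4)$ misses a closed ball $\mathcal B_0\subset\T^3$.

Let $X_0$ generate the geodesic flow of the hyperbolic metric on
$\mathcal M$, and let $\Omega$ be its invariant volume form of mass one.
The form $\iota_{X_0}\Omega$ is exact. There is a smooth one-form $\alpha$
whose kernel is the weak unstable bundle and which satisfies
$\mathcal L_{X_0}\alpha=-\alpha$.

We choose a collar in which $\alpha$ is compressed in the Euclidean
metric. Regard $\alpha$ as a tangent vector field, scaled so that
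$|\alpha|<1$. Let $\mathbf n$ be the unit normal of $\mathcal M$, and put
$\hat\alpha=\alpha+\sqrt{1-|\alpha|^2}\,\mathbf n$. The field
$\mathbf n-(\mathbf n\cdot\hat\alpha)\hat\alpha$ is transverse to
$\mathcal M$ and orthogonal to $\hat\alpha$. Short segments in this
direction give collar coordinates $(m,\rho)\in\mathcal M\times[-3,3]$. We
parametrize the segments so that Lebesgue measure is a constant multiple
of $\Omega\wedge d\rho$. Extend fields and forms from $\mathcal M$
independently of $\rho$. At $\rho=0$ the extension of $\alpha$ is the unit
covector $\hat\alpha$. Hence, in a thin collar, the strain of $X_0$
satisfies
\[
 s_{X_0}(x,\alpha)=-1-X_0\log|\alpha|\le-\tfrac34 .
\]

By Poincar\'e duality, there is a field $Y$ on $\mathcal M$ with
$\iota_Y\Omega$ closed and $\int dx_i(Y)\,\Omega=\delta_{i1}$. Fix a small
$\e>0$ and put $X=X_0+\e Y$. By (D3), $X$ generates an ergodic Anosov flow
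$\varphi_t$. Its mean velocity on each level of $\rho$ is $\e e_1$. Let
$\pm\theta(x)$ be the unit covector that annihilates $\partial_\rho$ and
the weak unstable bundle of $X$. By continuity,
\[
 s_X(x,\theta(x))\le-\tfrac12\qquad\text{throughout the collar.}
\]

For small $d$, choose a smooth even function $\beta(\rho)\ge0$ that
vanishes near $\pm3$ and satisfies $\beta+|\beta'|\le Cd^{-2}$ and
\[
 \beta=d^{-2}\ \text{on }[0,\tfrac12],\quad
 \beta\ge4/d\ \text{on }[0,1],\quad
 \beta=4/d\ \text{on }[1,2],\quad
 \beta\le4/d\ \text{on }[2,3].
\]
Let $\chi\ge0$ be a smooth bump supported in $\mathcal B_0$, and define
\[
 V=\beta(\rho)X-c_d\,\chi(x_2,x_3,x_4)\,e_1,
\]
where $0<c_d\le Cd^{-2}$ is chosen so that $\int V=0$. The two terms are
divergence free and have disjoint supports. The Lipschitz constant of
$a(x,\cdot)$ is at most $C/d$. Since $\theta\cdot X=0$, we have
$s(x,\theta)=\beta s_X(x,\theta)$, and so
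\begin{equation}\label{eq:quench}
 a(x,\pm\theta)=0\ \ \text{for }|\rho|\le2,\qquad
 a(x,q)=\bigl(1+4s_X(x,q)\bigr)_+|q|\ \ \text{for }1\le|\rho|\le2 .
\end{equation}

Let $p=e_1$ and $O_{\mathrm f}=\{|\rho|<1/2\}$. Since
$G^p(x,t)\le e_1\cdot\Phi_{-t}(x)$, Birkhoff's theorem gives
$\liminf(-u^p/t)\ge\e d^{-2}$ almost everywhere on $O_{\mathrm f}$. This
is the fast estimate.

\subsection{An Insulating Subsolution}
Let $O_{\mathrm s}=\T^4\setminus\{|\rho|\le1\}$. We construct an upper
semicontinuous function $\phi:\T^4\to[-\infty,\infty)$, finite on
$O_{\mathrm s}$, such that
\begin{equation}\label{eq:sub}
 H(x,e_1+D\phi)\le C/d
\end{equation}
in the viscosity sense. Comparison then gives
$u^p\ge\phi-\max\phi-Ct/d$, which is the slow estimate. (To work with
bounded functions, take the maximum with the subsolution
$-k-t\max H(\cdot,e_1)$ and let $k\to\infty$.)

A separating closed geodesic of $\Sigma$ gives a closed orbit of $X_0$
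that is contractible in $\T^4$, and this orbit persists for $X$. Its weak
unstable manifold $\mathcal S$ is an injectively immersed cylinder. The
coordinate $x_1$ has a single valued branch $\tilde x_1$ on
$\mathcal S\times[-3,3]$. Choose a compact annulus
$\mathcal S_0\subset\mathcal S$ around the orbit, with $X$ pointing
strictly outward on its boundary. Put
\[
 \mathcal S_t=\varphi_t(\mathcal S_0),\qquad
 \tau(m)=\min\{t\ge0:m\in\mathcal S_t\}.
\]
Off the interior of $\mathcal S_0$, the function $\tau$ is smooth and
$X\tau=1$. Its tangential gradient $\nabla\tau$ is bounded, because
$D\varphi_{-t}$ is bounded on the weak unstable bundle for $t\ge0$. The
leaf $\mathcal S$ is dense, so by compactness some $\mathcal S_{t_0}$
meets every local strong stable manifold. Applying the flow gives
\begin{equation}\label{eq:density}
 \dist(m,\mathcal S_t)\le Ce^{-ct}\qquad\text{for all }m\in\mathcal M .
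\end{equation}

The function $\phi$ will be the maximum of three kinds of pieces, each
extended by $-\infty$ outside its domain.

\textit{The leaf.}
Fix $\Gamma\ge1+\max|X|$, and set $\phi_*=-\Gamma\tau-\tilde x_1$ on
$\mathcal S\times[-2,2]$. Then $-2\Gamma\tau-C\le\phi_*\le-\tau+C$. In
particular, $\phi_*$ is upper semicontinuous on $\T^4$.

\textit{The layers.}
Put $\rho_k=1+1/k$ and $E_k=\mathcal S_{k/(4\Gamma)}\times[-3,3]$. Let
$\psi_k\ge0$ be a smooth function of $|\rho|$ that equals $3$ at
$\rho_{k+1}$, vanishes for $|\rho|\ge\rho_k$, and satisfies
$|D\psi_k|\le Ck^2$. For $k\ge k_0$, set
\[
 \phi_k=-k-\psi_k-k^3\dist(\cdot,E_k)\qquad
 \text{on }\{\rho_{k+1}\le|\rho|\le\rho_{k-1}\}.
\]
We take $k_0$ large, independently of $d$. By \eqref{eq:density}, we then
have $k^3\dist(\cdot,E_k)<1$ in the collar. Also, $\phi_*>-k$ on
$E_k\cap\{|\rho|\le2\}$.

\textit{The exterior.}
Let $\phi_0$ be a smooth function on $\T^4\setminus\{|\rho|<\rho_{k_0}\}$.
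We require it to be less than $-k_0-1$ where $|\rho|=\rho_{k_0}$, and to
equal a positive constant larger than $\max\phi_*$ outside
$\{|\rho|<\rho_{k_0-1}\}$.

On the extreme $\rho$-levels of its domain, each piece lies strictly below
another one. For example, $\phi_k\le-k-3<\phi_{k+1}$ at
$|\rho|=\rho_{k+1}$, and for $k>k_0$ we have $\phi_k\le-k<\phi_{k-1}$ at
$|\rho|=\rho_{k-1}$. Moreover, $\phi_k<\phi_*$ on $E_k$. Since
$\phi_k\le-k$, the maximum $\phi$ is upper semicontinuous, and it is
attained wherever it is finite. It is finite on $O_{\mathrm s}$. A test
function with gradient $q$ that touches $\phi$ from above at $x$ also
touches one of the pieces, away from the sets just listed. We check
\eqref{eq:sub} for each piece.

For $\phi_0$, the gradient $q$ is bounded. In the collar $|V|\le C/d$,
while outside it $q=0$ and $V\cdot e_1\le0$. So \eqref{eq:sub} holds.

For $\phi_*$, write $e_1+q=q'+\lambda\theta$ with $q'$ tangent to
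$\mathcal S\times[-2,2]$. Then $q'$ is a supergradient of $-\Gamma\tau$,
so $|q'|\le C$ and $q'\cdot X\le0$. By \eqref{eq:quench},
\[
 H(x,e_1+q)\le a(x,\lambda\theta)+C|q'|/d\le C/d .
\]

For $\phi_k$, we have $x\notin E_k$. Let $y$ be a nearest point of $E_k$,
and let $\nu=(x-y)/|x-y|$. Then $q=-D\psi_k-k^3\nu$. As $E_k$ is a compact
hypersurface with boundary, we can write
$\nu=\lambda\theta(y)+\lambda'\nabla\tau(y)$, where
$\lambda'=X(y)\cdot\nu\ge0$ and the last term is absent at interior
points. Since $X\cdot D\psi_k=0$ and $k^3|x-y|<1$,
\[
 V(x)\cdot(e_1+q)\le\frac4d\,(C-k^3\lambda').
\]
The vector $k^{-3}(e_1+q)$ is within $C(\lambda'+1/k)$ of $\pm\theta(x)$.
By \eqref{eq:quench}, there is therefore $c_*>0$, independent of $d$, such
that $a(x,e_1+q)=0$ when $\lambda'\le c_*$ and $k_0$ is large. When
$\lambda'>c_*$, we have $a(x,e_1+q)\le Ck^3\le4k^3\lambda'/d$ for small
$d$. In both cases \eqref{eq:sub} holds. This proves
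Theorem~\ref{thm:four}.\qed

\section{Consequences and Interpretation}\label{sec:cons}

\subsection{Volume Averages}
Since $|u^p|\le C_0t$ and $|K|=0$, Theorem~\ref{thm:main} gives
$u^p(\cdot,t)/t\to-\Hbar(p)$ in $L^r(\T^3)$ for every $r<\infty$. The
function $u^p$ is locally Lipschitz, so we may integrate \eqref{eq:G}. By
incompressibility,
\[
 \int_0^T\!\!\int_{\T^3}a(x,DG^p)\,dx\,dt
 =-\int_{\T^3}u^p(x,T)\,dx-T\,p\cdot\int_{\T^3}V .
\]
This proves the first assertion of Corollary~\ref{cor:avg}. The second
follows from the $L^r$ convergence, periodicity, and the bound
$|G-G^p|\le\max|u_0|$.

\subsection{Cellular and ABC Flows}
Rescaling space and time changes the period and $d$ by the same factor, so
the choice of period is immaterial. Theorem~\ref{thm:main} therefore
applies to all cellular flows and all Arnold--Beltrami--Childress flows,
at every intensity. In the example of \cite{Caprio}, the fast point shows
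that $\Hbar(p)>0$ for planar $p\ne0$, so the slow channel lies in $K$. The
exceptional set thus cannot be dropped from the theorem.
Corollary~\ref{cor:avg} answers Q4 of that paper affirmatively.

\section{Conclusion and Further Questions}\label{sec:questions}

An almost everywhere effective burning velocity exists for all smooth mean
zero incompressible periodic flows and all Markstein lengths if and only
if $n\le3$. Our arguments leave the following questions open.

\begin{enumerate}[label=\textbf{Q\arabic*.}]
\item In dimension three, do solutions with general nonplanar initial data
homogenize in $L^1_{\mathrm{loc}}$? This requires control of how a large
delay on $K$ affects the surrounding flame.
\item Does the almost everywhere limit exist when $V$ has both a nonzero
mean and nonhyperbolic zeros? Only Case~3 of
Section~\ref{sec:completion}, in which $\Hbar(p)=0$, is not covered.
\item Does the volume averaged speed always exist when $n\ge4$?
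\end{enumerate}

\appendix
\section{Background and Standard Tools}\label{app}

\subsection{Viscosity Solutions}
The following facts are standard \cite{BCD,CIL}. The Hamiltonian $H$ is
positively homogeneous and Lipschitz in $q$, and it satisfies
$|H(x,q)-H(y,q)|\le C|x-y||q|$. The same is true of the Hamiltonians in
\eqref{eq:red} and Lemma~\ref{lem:dense}.

\begin{enumerate}[label=(V\arabic*)]
\item Comparison holds between upper semicontinuous subsolutions and lower
semicontinuous supersolutions. Locally, a supersolution minus a strict
subsolution has no interior local minimum. The function $u^p$ is Lipschitz
on bounded time intervals, with $|u^p_t|\le C|p|$ and
$|u^p-u^{p'}|\le C|p-p'|t$.
\item Maxima and upper relaxed limits of subsolutions are subsolutions.
Here the upper relaxed limit of $w_j$ is
$\limsup_{j\to\infty,\,y\to x}w_j(y)$, and the lower one is defined
likewise. If $H(x,Dw)\le c$ with $c\ge0$, and $f$ is nondecreasing and
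$l$-Lipschitz, then $H(x,Df(w))\le lc$. For a homogeneous equation,
stationary or not, the indicator of a closed superlevel set of a
subsolution is a subsolution.
\item A subsolution of $w_t+b\cdot Dw=0$, with $b$ Lipschitz in space, is
nonincreasing along the trajectories of $b$. A supersolution is
nondecreasing along them.
\item If a continuous first order inequality involves only derivatives
tangent to a family of parallel hyperplanes, then a subsolution restricts
to a subsolution on each of them. This follows by penalizing the squared
distance to the hyperplane.
\end{enumerate}

\subsection{Hyperbolic Dynamics}
\leavevmode
\begin{enumerate}[label=(D\arabic*)]
\item For a $C^2$ flow on a closed manifold and an invariant probability
measure, almost every point with a positive Lyapunov exponent has a $C^1$
local unstable manifold, depending measurably on the point. Its diameter
and its tangent vectors contract exponentially in backward time
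\cite{BP}. If the measure is absolutely continuous with respect to volume,
then its conditional measures on unstable manifolds are absolutely
continuous \cite{BP}, with strictly positive densities
\cite[Corollary~6.1.4]{LY}. In particular, let $\Lambda$ be a closed
invariant set of a volume preserving flow. For almost every $y\in\Lambda$
with a positive exponent, $\Lambda$ contains a neighborhood of $y$ in its
unstable manifold.
\item A flow without zeros on a closed manifold is Anosov if its linear
Poincar\'e flow, that is, its linearization modulo the flow direction, is
hyperbolic \cite{Doering}. A closed three-manifold that carries an Anosov
flow has a fundamental group of exponential growth, by a theorem of
Margulis; see \cite{PT}. Hence $\T^3$ carries none.
\item The geodesic flow of a closed hyperbolic surface is Anosov. The
Anosov property and the closed orbits persist under $C^1$ small
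perturbations, and the invariant bundles vary continuously. A smooth
volume preserving Anosov flow on a closed connected manifold is ergodic,
and each of its weak unstable leaves is dense \cite{FH}.
\end{enumerate}

\end{document}
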